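\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Unitarity Floor of the $\phi$ Radiative Decays\\ and the Nature of the $a_0(980)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two questions are treated without a model of photon emission.
\begin{enumerate}
\item How much of the $\phi\to\gamma\pi\pi$ and $\phi\to\gamma\pi^0\eta$ spectra is due to real $K^+K^-$ pairs?
\item How much $K\bar K$ do these spectra allow in the light scalars?
\end{enumerate}
Below the $K^+K^-$ threshold the spectrum is a sum of two squares. Up to small corrections, one of them is fixed by the imaginary part of the $K^+K^-$ scattering amplitude. This gives a sharp, parameter-free lower bound that no direct transition can undercut. With the KLOE data it becomes an upper limit on $K^+K^-$ annihilation, $0.37\pm0.02$ fm in the $\pi^0\eta$ channel at 984 MeV. Hadronic line shapes then assign 60--70\% of the rate there to real kaons. In the isospin limit and the effective-range approximation, an $a_0(980)$ of bound-state type has $K\bar K$ compositeness at most 0.3--0.7, depending on its pole position.
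\end{abstract}

\section{Onus Probandi}

Achasov \cite{A} argued from the shape of the spectra that the $a_0(980)$ and $f_0(980)$ are produced in $\phi$ radiative decays through the $K^+K^-$ loop, and inferred their four-quark nature from the large $N_C$ expansion. An argument of this kind has to meet three objections.
\begin{enumerate}
\item The shape does not select the mechanism. KLOE fits its $\pi^0\eta$ spectrum with the kaon loop, $P(\chi^2)=10\%$, and also with a direct coupling plus a polynomial background, $P(\chi^2)=31\%$ \cite{K09}; see also \cite{BP}.
\item Gauge-invariant contact terms of unknown size can be added to the loop.
\item The same loop arises for a $K\bar K$ molecule, and the data have been found consistent with purely molecular $a_0$ and $f_0$ \cite{Kal,GHN}.
\end{enumerate}

The result of this paper is open to none of them. Let $m$ be the mass of the hadrons recoiling against the photon, $m_K$ the charged kaon mass, and $B_{+-}=BR(\phi\to K^+K^-)$. Put
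\begin{equation}
W=m_\phi,\quad \omega=\frac{W^2-m^2}{2W},\quad
\beta^2=1-\frac{4m_K^2}{W^2},\quad
I=\frac34\int_{-1}^{1}\frac{(1-z^2)\,dz}{1-\beta^2z^2}.
\end{equation}
Let $w(m)$ be the imaginary part of the elastic $S$-wave $K^+K^-$ amplitude continued below threshold. Then for $m\le 2m_K$
\begin{equation}
\boxed{\;(1+\epsilon)^2\,\frac{dBR(\phi\to\gamma+\mathrm{hadrons})}{dm}\ \ge\
\frac{8\alpha}{9\pi}\,B_{+-}\,\beta^3I^2\,\frac{m^2}{W^2-m^2}\;w(m).\;}
\label{main}
\end{equation}
I call the right-hand side the floor. The correction $\epsilon$ is defined exactly in Section 4.3. It consists of terms of relative order $\omega^2$ and of non-resonant $P$-wave rescattering, and is estimated at a few per cent at most for $m>955$ MeV.

\section{History, Dispersion Relations, Open Points and Assumptions}

Achasov and Ivanchenko \cite{AI} proposed the loop mechanism and noted that Low's theorem \cite{Low} fixes its imaginary part through the couplings $g_{\phi K^+K^-}$ and $g_{RK^+K^-}$, $R=a_0,f_0$. Achasov and Gubin \cite{AG} stressed that other intermediate states cannot compensate this part. These remarks are my starting point. Dubynskiy and Voloshin \cite{DV} used an absorptive part in a similar spirit to estimate a minimal rate of $e^+e^-\to\gamma X(3872)$.

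The most complete treatments today are the dispersive ones of Moussallam \cite{M} for $\pi^0\eta$ and of Hoid, Danilkin and Vanderhaeghen \cite{H} for $\pi^0\pi^0$. Both note that the kaon pole spoils Watson's theorem, and Ref.~\cite{H} finds kaon rescattering dominant. They need a two-channel Omn\`es matrix with prescribed asymptotics, a model of the left-hand cuts, and two fitted constants.

Inequality (\ref{main}) needs none of this input and no resonance propagator. It relates two quantities at one value of $m$, for any number of open channels and for the physical $\phi$ width. It can therefore be read backwards, as a limit on kaon interactions. To my knowledge neither the inequality nor the limits drawn from it have been given before.

The assumptions are as follows.
\begin{enumerate}
\item Unitarity, gauge invariance, $C$, $P$ and $T$ hold. Amplitudes have the usual analyticity and factorization near one-particle poles.
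\item The lowest order in $e$ is kept. Coulomb corrections, of order $\pi\alpha/2\beta\approx5\%$, are omitted.
\item The $G$-parity violating decays $\phi\to\pi^+\pi^-,4\pi$, with branching ratios of order $10^{-4}$, are neglected.
\end{enumerate}
Isospin symmetry is otherwise used only where stated.

\section{Kaon Pairs below Threshold}

Let $a$ label the $0^{++}$ hadronic states of mass $m<2m_K$, in practice $\pi\pi$ and $\pi^0\eta$. Amplitudes into these states are vectors with the phase-space norm $\|Y\|^2=\sum_a\int d\Phi_a|Y_a|^2$. The strong $S$-matrix $S$ on this space is unitary and, by $T$ invariance, symmetric.

Let $M_a(m)$ be the invariant $J=0$ amplitude of $K^+K^-\to a$, and $8\pi m f(m)$ the elastic one. Unitarity continued below threshold \cite{Man} gives
\begin{equation}
M=SM^*,\qquad w(m)\equiv\frac{\|M\|^2}{16\pi m}=\mathrm{Im}f(m).
\label{w}
\end{equation}
The last equality holds above the two-pion-exchange branch point, $m>950$ MeV. The function $w$ is a sum of non-negative channel terms, $w=w_{\pi\pi}+w_{\pi\eta}+\dots$

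This function counts kaon pairs. Let $\kappa=(m_K^2-m^2/4)^{1/2}$. Outside the range of the forces the non-relativistic radial Green function of the $K^+K^-$ channel is
\[
\mathcal G(r,r')=m_K\left[\frac{\sinh\kappa r_<}{\kappa}\,e^{-\kappa r_>}+f\,e^{-\kappa(r+r')}\right].
\]
The scattering states in an interval $dm$ thus carry the $K^+K^-$ density $\pi^{-1}\mathrm{Im}\,\mathcal G(r,r)\,dm=(m_K/\pi)\,w\,e^{-2\kappa r}dm$. The norm of this tail, continued to $r=0$, is
\begin{equation}
\frac{dN_{K^+K^-}}{dm}=\frac{m_K\,w(m)}{2\pi\kappa}.
\label{N}
\end{equation}
In the isospin limit the neutral kaons double it. For a narrow, weakly bound state the total integral is Weinberg's compositeness \cite{Wei}, which equals one for a pure molecule. So an upper limit on $w$ is an upper limit on the molecular content.

\section{Floor of the \boldmath{$\phi$}-Meson Radiative Spectra}

The derivation of (\ref{main}) takes three steps. Unitarity expresses the violation of Watson's theorem through on-shell amplitudes. Gauge invariance fixes their soft-photon pole. The spectrum then splits into two squares.

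\subsection{Unitarity}

Let $\Sigma$ be the strong $S$-matrix of the $1^{--}$ states $j=K^+K^-,K^0\bar K^0,3\pi,\dots$ at the real energy $W$. Let $\mathcal T$ be the amplitude of $j\to\gamma a$. To first order in $e$, unitarity and $T$ invariance give $S^\dagger\mathcal T=\mathcal T^*\Sigma$, that is,
\begin{equation}
\mathcal T=S\,\mathcal T^*\,\Sigma .
\label{u0}
\end{equation}
Separate the graphs with a single $\phi$ line:
\[
\Sigma=\Sigma_b+i\,\frac{GG^T}{D},\qquad
\mathcal T=\mathcal A+\frac{\mathcal F\,G^T}{D},\qquad
\mathrm{Im}\,D=-\tfrac12\|G\|^2 .
\]
Here $1/D$ is the full $\phi$ propagator, and $G$ and $\mathcal F$ are the amplitudes of $\phi\to j$ and $\phi\to\gamma a$. The one-$\phi$-irreducible parts obey the cutting rules by themselves, so $\Sigma_b$ is unitary and symmetric, $G=\Sigma_bG^*$, and $\mathcal A=S\mathcal A^*\Sigma_b$. Hence
\[
G^\dagger\Sigma=G^T\left(1+i\|G\|^2/D\right)=G^TD^*/D,\qquad
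S\mathcal A^*G=\mathcal AG^* .
\]
Substitution in (\ref{u0}) leaves
\begin{equation}
\mathcal F-S\mathcal F^*=i\,\mathcal AG^*=i\sum_j\int d\Phi_j\,\mathcal A(j\to\gamma a)\,G_j^* .
\label{u1}
\end{equation}
No expansion in the $\phi$ width has been made.

A vector decays into a photon and a scalar by $E1$ radiation only. In the $\phi$ rest frame, with real polarization vectors $\mathbf e$ for the $\phi$ and $\boldsymbol\varepsilon$ for the transverse photon, $\mathcal F_a=(\boldsymbol\varepsilon\cdot\mathbf e)F_a(m)$.

\subsection{Gauge Invariance}

Consider $K^+(p_1)K^-(p_2)\to\gamma(k)\,a$, and put $x_i=p_i\cdot k$. Parity allows only $\mathcal A^\mu=A_1p_1^\mu+A_2p_2^\mu+A_3k^\mu$. Gauge invariance requires $A_1x_1+A_2x_2=0$, so that
\[
\mathcal A=e\,\Psi(x_1,x_2;m)\ \varepsilon\cdot\left(\frac{p_1}{x_1}-\frac{p_2}{x_2}\right).
\]
The points $x_1=0$ and $x_2=0$ are the kaon poles. Each residue is the kaon charge times the on-shell amplitude $K^+K^-\to a$, which for $J=0$ depends on $m$ alone. Up to an irrelevant overall sign, $\Psi=M(m)$ on both lines. Therefore
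\begin{equation}
\Psi=M(m)+x_1x_2\,H(x_1,x_2;m),
\label{low}
\end{equation}
where $H$ has no kaon poles. The mass $m$ is held fixed here. The rapid variation of $M(m)$, with its resonances and cusps, is never expanded in $\omega$.

Let $\mathbf n$ be the $K^+$ direction and $z$ its cosine with respect to the photon. Then $x_{1,2}=W\omega(1\mp\beta z)/2$, and
\[
\varepsilon\cdot\left(\frac{p_1}{x_1}-\frac{p_2}{x_2}\right)=-\frac{2\beta}{\omega}\,\frac{\boldsymbol\varepsilon\cdot\mathbf n}{1-\beta^2z^2},
\qquad
G_{K^+K^-}=-gW\beta\,\mathbf e\cdot\mathbf n ,
\]
with $\Gamma_{+-}\equiv\Gamma(\phi\to K^+K^-)=|g|^2W\beta^3/48\pi$. The phase space is $\int d\Phi=\beta/8\pi$, and the angular average is
\[
\left\langle\frac{(\boldsymbol\varepsilon\cdot\mathbf n)(\mathbf e\cdot\mathbf n)}{1-\beta^2z^2}\right\rangle
=\frac I3\,\boldsymbol\varepsilon\cdot\mathbf e .
\]
Writing out the contribution of the first term of (\ref{low}) to (\ref{u1}), one obtains
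\begin{equation}
F-SF^*=2i\,(AM+\Delta),\qquad
A=\frac{e|g|W\beta^3I}{24\pi\omega},\qquad
A^2=\frac{\alpha\,\Gamma_{+-}W\beta^3I^2}{3\omega^2},
\label{u2}
\end{equation}
where $\Delta$ denotes everything else.

No other state contributes a bremsstrahlung pole of its own.
\begin{itemize}
\item The $K^0\bar K^0$ state has no charges.
\item For $\pi^+\pi^-\pi^0$ the residue at a pion pole is the on-shell amplitude $3\pi\to a$. It vanishes, because three pseudoscalars cannot have $J^P=0^+$.
\item Poles from final charged pions are proportional to the non-resonant amplitudes $j\to\pi^+\pi^-,4\pi$. Contracted with $G^*$ they give the absorptive parts of the $\phi\to\pi^+\pi^-,4\pi$ vertices, which assumption 3 drops. They were omitted from (\ref{low}) for this reason.
\end{itemize}
An amplitude regular at $k=0$ and obeying $k_\mu\mathcal A^\mu=0$ vanishes there, as differentiation with respect to $k$ shows. These contributions, like that of $H$, are therefore $O(\omega)$, while $A=O(1/\omega)$. The kaon pole can enter $\Delta$ only after non-resonant $P$-wave rescattering into $K^+K^-$. That rescattering is also the only source of a phase in $g$.

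\subsection{Spectrum as a Sum of Two Squares}

A symmetric unitary $S$ can be written as $S=QQ^T$ with $Q$ unitary. Put $F=Q(\xi+i\zeta)$ with real vectors $\xi$ and $\zeta$. Then $SF^*=Q(\xi-i\zeta)$, and (\ref{u2}) says $Q\zeta=AM+\Delta$. Since $\|F\|^2=\|\xi\|^2+\|\zeta\|^2$,
\begin{equation}
\frac{d\Gamma(\phi\to\gamma\,0^{++})}{dm}
=\frac{m\,\omega}{12\pi^2W^2}\,\|F\|^2
=\frac{m\,\omega}{12\pi^2W^2}\left(\|AM+\Delta\|^2+\|\xi\|^2\right).
\label{pyth}
\end{equation}
Any contribution that obeys Watson's theorem, $F=SF^*$, enters $\xi$ only. This includes quark transitions, contact terms and the real part of the kaon loop. Whatever their size and shape, they do not interfere with the real kaons.

Define $\epsilon=\|\Delta\|/\|F\|$. By (\ref{pyth}) and the triangle inequality, $A\|M\|\le(1+\epsilon)\|F\|$. By (\ref{w}) and (\ref{u2}),
\[
\frac{m\,\omega}{12\pi^2W^2}\,A^2\|M\|^2=\frac{4\alpha}{9\pi}\,\Gamma_{+-}\,\beta^3I^2\,\frac{m^2}{W\omega}\,w .
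\]
Other $J^P$ of the hadrons only add to the angle-integrated spectrum. Division by $\Gamma_\phi$ proves (\ref{main}).

\subsection{\boldmath{$K^+K^-$} Loop and Sharpness}

Let $L(m)$ be the point-like loop function of \cite{AI}, including the factor $e|g|$. It vanishes at $\omega=0$, and $\mathrm{Im}\,L=A$ for $m\le2m_K$. For real $c$ the amplitude
\[
F=(L+c\,\omega)M
\]
is gauge invariant and, by $M=SM^*$, solves (\ref{u2}) with $\Delta=0$. The choice $c=-\mathrm{Re}\,L/\omega$ at any given mass yields $\xi=0$ there. So these principles allow no larger coefficient in (\ref{main}).

At $m=2m_K$ the loop of \cite{AI} reduces to
\[
L=\frac{e|g|}{8\pi^2}\left[1-\frac\lambda\beta+\frac{(1-\beta^2)\lambda^2}{4\beta^2}+\frac{2\pi i}{3}\,\beta I\right]
=\frac{e|g|}{8\pi^2}\,(-0.064+0.528\,i),
\]
where $\lambda=\ln[(1+\beta)/(1-\beta)]$, $\beta=0.2490$ and $I=1.0127$. Its rate exceeds the floor by only 1.5\%. At the threshold peak emphasized in \cite{A}, the loop model gives practically the smallest rate that unitarity permits.

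\subsection{Accuracy and Isospin Breaking}

The following sizes of the terms in $\epsilon$ are estimates, not bounds. They refer to $\omega=35$--$60$ MeV.
\begin{enumerate}
\item The regular kaon terms have relative size $x_1x_2H/M\sim(W\omega/m_\rho^2)^2$, which is 0.4--1\%.
\item A non-resonant $P$-wave phase of natural size is $(W\beta/2m_\rho)^3\approx0.004$.
\item The $3\pi$ state enters mainly through $\phi\to\rho\pi$. KLOE finds a branching ratio of about $10^{-6}$ or less for the whole vector-exchange term in $\gamma\pi^0\eta$ \cite{K09}. Distributed as $\omega^3$, this is 1--2\% of the observed amplitude, and only its absorptive part belongs to $\Delta$.
\end{enumerate}
Below I set $\epsilon=0$.

Inequality (\ref{main}) for the sum of channels is unaffected by $a_0$--$f_0$ mixing. Without mixing, $S$ is block diagonal and (\ref{main}) holds for $\pi\pi$ and $\pi^0\eta$ separately. Let $u_a(m)$ be the value of $w$ at which the floor equals the measured spectrum in channel $a$. Then $w_a\le u_a$.

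To include mixing, label $\pi\pi$ and $\pi^0\eta$ by 0 and 1, and take $Q=\mathrm{diag}(e^{i\delta_0},e^{i\delta_1})\,e^{i\theta\sigma_x}$. Then $\mathrm{Im}(e^{-i\delta_1}F_1)=\zeta_1\cos\theta+\xi_0\sin\theta$. The leading mixing comes from the difference of the two kaon thresholds \cite{ADS} and gives $|\theta|=\delta\kappa\sqrt{w_0w_1}$, where $\delta\kappa=\kappa_{K^0}-\kappa_{K^+}$. To first order in $\theta$,
\begin{equation}
\sqrt{u_1}\ \ge\ \sqrt{w_1}\left[1-\delta\kappa\sqrt{w_0(u_0-w_0)}\right]\ \ge\ \sqrt{w_1}\left[1-\tfrac12\,\delta\kappa\,u_0\right].
\label{mix}
\end{equation}

\subsection{Data and the Share of Real Kaons}

With $W=1019.46$ MeV, $m_K=493.68$ MeV and $B_{+-}=0.49$,
\begin{equation}
u(m)=\left(\frac{W^2}{m^2}-1\right)\frac{dBR/dm}{8.12\cdot10^{-8}\ \mathrm{MeV}^{-1}}\ \mathrm{fm}.
\label{u}
\end{equation}
The table gives this quantity at the bin centres of the unfolded KLOE spectra \cite{K09,K02}. No fit is involved. The bins are 6.35 MeV wide for $\pi^0\eta$ and 20 MeV wide for $\pi\pi$. The $\pi\pi$ rate is taken as three times the $\pi^0\pi^0$ one. The $\pi^0\eta$ data have a further 3\% scale error.

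\begin{center}
\begin{tabular}{cccc}
\hline
channel & $m$, MeV & $10^7\,dBR/dm$, MeV$^{-1}$ & upper limit $u$, fm\\
\hline
$\pi^0\eta$ & 983.76 & $4.02\pm0.19$ & $0.366\pm0.017$\\
 & 977.41 & $4.94\pm0.21$ & $0.535\pm0.023$\\
 & 971.06 & $5.35\pm0.22$ & $0.673\pm0.028$\\
 & 964.71 & $5.44\pm0.33$ & $0.782\pm0.047$\\
 & 958.35 & $5.40\pm0.28$ & $0.875\pm0.045$\\
$\pi\pi$ & 970 & $19.4\pm1.6$ & $2.5\pm0.2$\\
\hline
\end{tabular}
\end{center}

Mixing is the main uncertainty of the separate limits. In the first row $\delta\kappa=33$ MeV. The $\pi^0\pi^0$ bin at 980--1000 MeV has height $2.2\cdot10^{-7}$ MeV$^{-1}$ \cite{K02}. Even if all its events lay inside the first $\pi^0\eta$ bin, $u_0$ would be 1.9 fm. By (\ref{mix}), the limit then rises by about 40\% in the worst case.

By (\ref{pyth}), the ratio $w/u$ is the share of real kaons in the observed rate. The numerator can be taken from reactions without photons. A Flatt\'e form gives
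\[
w_{\pi\eta}=\frac{R\,h^4\rho/m}{\left(m_0^2-m^2+2Rh^2\kappa/m\right)^2+h^4\rho^2},\qquad \rho=\frac{2p_{\pi\eta}}{m}.
\]
Here and in the next subsection I use the mean kaon mass, 495.64 MeV. At $m=983.76$ MeV one has $\kappa=61$ MeV and $\rho=0.653$.
\begin{itemize}
\item The two-channel BESIII parameters $m_0=990$ MeV, $h^2=0.341$ GeV$^2$, $R=0.892$ \cite{BES} give $w_{\pi\eta}=0.26$ fm, a share of 71\%.
\item The Crystal Barrel parameters $m_0=999$ MeV, $h=324$ MeV, $R=1.03$ \cite{CB} give 0.225 fm, a share of 62\%.
\end{itemize}
With either line shape, real kaons just below threshold outweigh all other mechanisms together. At 971 MeV their share falls to 20--35\%. Dominance of the kaon loop there rests on its real part, which unitarity does not fix.

\subsection{How Molecular Can the \boldmath{$a_0(980)$} Be?}

This subsection assumes isospin symmetry. Doubling (\ref{N}) and summing over the five $\pi^0\eta$ bins gives
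\begin{equation}
N_{K\bar K}^{I=1}\,(955\ \mathrm{MeV}<m<987\ \mathrm{MeV})\ \le\ 0.17 .
\end{equation}
No line shape enters here. An isovector molecule would have to keep more than four fifths of its weight outside this window.

For a statement about the pole, take the effective-range form of the isovector amplitude $f_1$, with complex scattering length and real effective range $r$. The near-threshold Flatt\'e form is the case $r<0$ \cite{Baru}. In terms of the pole momentum $\gamma=\gamma_1+i\gamma_2$,
\[
f_1^{-1}=(\kappa-\gamma)\left[1-\tfrac r2(\kappa+\gamma)\right],\qquad
\gamma^2=m_K^2-\tfrac14\left(m_R-\tfrac i2\Gamma_R\right)^2 .
\]
A pole of bound-state type, on sheet II, has $\gamma_1,\gamma_2>0$. Its compositeness is $X=1/|1-r\gamma|$. This is the modulus of the residue in units of its zero-range value, as in \cite{GO}, and reduces to Weinberg's definition for real $\gamma$.

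Since $w_{\pi\eta}=\frac12\mathrm{Im}f_1$ and $\mathrm{Im}f_1^{-1}=-\gamma_2(1-r\gamma_1)$,
\begin{equation}
w_{\pi\eta}=w_{\rm mol}\,\frac{1-r\gamma_1}{|1-\frac r2(\kappa+\gamma)|^2},\qquad
w_{\rm mol}=\frac{\gamma_2}{2|\kappa-\gamma|^2}.
\label{ere}
\end{equation}
If $r\le0$, $\kappa\le\gamma_1$ and $\gamma_2^2\le8\gamma_1^2$, then
\begin{equation}
X\ \le\ u_{\pi\eta}(m)/w_{\rm mol}(m).
\label{X}
\end{equation}
To see this, put $b=1-r\gamma_1$ and $t=-r\gamma_2/b$, so that $0\le t\le\gamma_2/\gamma_1\le\sqrt8$. Then
\[
|1-\tfrac r2(\kappa+\gamma)|^2\le b^2(1+t^2/4)\le b^2\sqrt{1+t^2}=b/X .
\]
Hence $Xw_{\rm mol}\le w_{\pi\eta}\le u_{\pi\eta}$, which is (\ref{X}).

The single bin at 983.76 MeV gives the following upper limits on $X$, with an experimental error of 6\%. The conditions on $\gamma$ hold for every entry.
\begin{center}
\begin{tabular}{c|cccc}
\hline
 & $m_R=970$ & 980 & 990 & 1000 MeV\\
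\hline
$\Gamma_R=50$ MeV & 0.41 & 0.31 & 0.30 & 0.35\\
$\Gamma_R=100$ MeV & 0.57 & 0.52 & 0.50 & 0.50\\
$\Gamma_R=140$ MeV & 0.70 & 0.66 & 0.64 & 0.63\\
\hline
\end{tabular}
\end{center}
For example, $m_R=980$ MeV and $\Gamma_R=50$ MeV give $\gamma=(98.1+62.5\,i)$ MeV and $w_{\rm mol}=1.17$ fm.

A moderate positive range does not help. By (\ref{ere}), $w_{\pi\eta}\ge w_{\rm mol}$ whenever $0\le r\le4\kappa/|\kappa+\gamma|^2$. This excludes $0\le r\le0.8$ fm for all entries.

So a purely molecular bound state radiates too much near threshold, by a factor of 2.5--3.3 for $\Gamma_R=50$ MeV and 1.7--2.0 for $\Gamma_R=100$ MeV. No contact term can remove the excess. For $\Gamma_R=140$ MeV the excess is comparable to the worst-case isospin correction, and the exclusion is not firm.

Earlier determinations of $X$ relied on fitted couplings or on the mixing intensity \cite{Baru,SK}. Limit (\ref{X}) needs only the pole position and one measured number. It restricts the molecular reading of \cite{Kal,GHN} for the $a_0(980)$. It does not cover a virtual state, $\gamma_1<0$. For the $f_0(980)$ the limit $u_{\pi\pi}$ is almost four times weaker, and I draw no such conclusion.

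\subsection{Threshold and Kaonium}

At $m=2m_K$ the function $w$ is the absorptive part of the $K^+K^-$ scattering length. It fixes the leading-order kaonium width, $\Gamma_{1s}=\alpha^3m_K^2w$. Without any use of isospin, (\ref{main}) gives
\begin{equation}
w(2m_K)\le0.81\,y\ \mathrm{fm},\qquad \Gamma_{1s}\le0.39\,y\ \mathrm{keV},
\end{equation}
where $y$ is the total $dBR/dm$ at threshold in units of $10^{-6}$ MeV$^{-1}$.

Linear interpolation between the KLOE bins gives $y\approx1.2$, and so $w\lesssim1$ fm. The two one-loop chiral amplitudes used in the recent kaonium calculation \cite{Bey} have $w\approx3.1$ fm. They require $y\ge3.7$, a peak half as high again as the tallest $\pi\pi$ and $\pi^0\eta$ bins combined. A narrow peak could hide in 20 MeV bins, so this is a test and not yet an exclusion. A finely binned $\pi^0\pi^0$ spectrum would decide it.

\subsection{Floor and Large \boldmath{$N_C$} Expansion}

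For a narrow scalar $R$ below threshold, $w=g_{RK^+K^-}^2\,\delta(m^2-m_R^2)/8m$, and (\ref{main}) becomes
\begin{equation}
\Gamma(\phi\to\gamma R)\ \ge\ \frac{\alpha\,\beta^3I^2}{18\pi}\,\frac{g_{RK^+K^-}^2}{W^2-m_R^2}\;\Gamma_{+-}.
\end{equation}
Keep the masses fixed, so that $\Gamma_{+-}\sim1/N_C$. The coupling to $K^+K^-$ is OZI allowed for $(u\bar u\mp d\bar d)/\sqrt2$ as well as for $s\bar s$, so $g_{RK^+K^-}^2\sim1/N_C$ in all three cases. The floor is then of order $1/N_C^2$. For a four-quark state with a superallowed coupling, $g_{RK^+K^-}^2\sim N_C^0$, it is of order $1/N_C$.

The $K^+K^-$ mechanism for a non-strange $q\bar q$ scalar is thus suppressed by one power of $N_C$ relative to the four-quark case, and not by the three powers stated in \cite{A}. This agrees with the counting of the quarkonium kaon loop in \cite{GP}. The floor shows in addition that no direct amplitude can cancel that term.

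\subsection{Conclusion}

The role of kaon pairs in the $\phi$ radiative decays no longer has to be inferred from the shape of a spectrum. Real $K^+K^-$ pairs contribute a definite, non-interfering part of the rate, given by (\ref{main}). With the measured $a_0(980)$ line shapes this part is most of the $\gamma\pi^0\eta$ rate just below threshold.

The same relation limits the $K\bar K$ content from above. Within the approximations of Section 4.7, an $a_0(980)$ pole of bound-state type with a width of 50--100 MeV needs a substantial non-molecular component. Whether that component is $q^2\bar q^2$ or $q\bar q$ is not decided by this argument.

\end{document}
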